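\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=6.1in,textheight=8.8in,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}

\title[Cross-ratios and exponential coefficients]
{Cross-ratios of meromorphic solutions of first-order equations
with rational exponential coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by classical function theory, of a theorem of Zhong,
Meng and Yuan: if $R$ is rational and $f'=R(e^z,f)$ is neither a Riccati nor
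a linear equation, then each meromorphic solution in the plane is a rational
function of $e^{z/q}$ for some positive integer $q$. We show that the
equation has only finitely many meromorphic solutions. They lie in a compact
space on which translation by $2\pi i$ acts. If two solutions stay close
under forward translation and two others under backward translation, the
cross-ratio of the four has no zeros or poles. This gives a polynomial
relation that an infinite compact space cannot satisfy. The theory of
surfaces and foliations is not used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A nonlinear differential equation seldom has solutions that are meromorphic
in the whole plane. For $f'=R(z,f)$ with $R$ rational,
Malmquist~\cite{Malmquist} proved that all such solutions are rational unless
the equation is Riccati or linear. We consider the corresponding problem for
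\begin{equation}
 f'(z)=R(e^z,f(z)),\qquad R\in\C(t,w).
 \label{eq:main}
\end{equation}
Here roots of $e^z$ must be admitted, since $e^{-z/2}$ solves
$f'=-\frac12e^zf^3$.

Question~6.2 of Gundersen~\cite{Gundersen}, which originates in his work with
Laine~\cite{GL}, asks whether rational functions of such roots account for
all meromorphic solutions outside the Riccati and linear cases. Partial
answers are \cite[Theorem~2]{GL} and \cite[Theorem~4.8]{Rieppo}. Zhong, Meng
and Yuan~\cite{ZMY} recently gave the full answer. They obtain an invariant
fibration from Guillot's classification of vector fields with a single-valued
solution~\cite{Guillot}, and then compare it with the fibration defined
by~$t$. That classification depends in turn on McQuillan's theorem on
foliations with an entire invariant curve. We know of no other earlier proof.

As in \cite{ZMY}, we call $R$ of \emph{Riccati type} when it is a polynomial
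in $w$ of degree at most two over $\C(t)$. We write $R$ in lowest terms, and
it is understood that its denominator does not vanish identically along a
solution.

\begin{theorem}[Zhong, Meng and Yuan]
\label{thm:main}
Let $R\in\C(t,w)$ not be of Riccati type, and let $f$ be a solution of
\eqref{eq:main} meromorphic in $\C$. Then
\[
 f(z)=S(e^{z/q})
\]
for some positive integer $q$ and some $S\in\C(u)$. In particular, only
equations of Riccati type can have a meromorphic solution transcendental over
$\C(e^z)$.
\end{theorem}

Our purpose is to give a simpler proof. We derive the theorem from the
following statement, which does not appear in \cite{ZMY}.

\begin{theorem}
\label{thm:finite}
If $R\in\C(t,w)$ is not of Riccati type, then \eqref{eq:main} has only
finitely many solutions meromorphic in $\C$.
\end{theorem}

Question~6.1 of \cite{Gundersen} asks whether a non-Riccati equation with
meromorphic coefficients can have infinitely many meromorphic solutions.
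Theorem~\ref{thm:finite} says that it cannot when the coefficients are
rational in $e^z$. We make no claim about general coefficients.

The proof has four steps. In Section~\ref{sec:compact}, Cauchy's estimate
keeps solutions away from the poles of $R$, so that they lie in a compact
space $X$ invariant under translation by $2\pi i$. In
Section~\ref{sec:cross}, the argument principle shows that a pair of
solutions with nearby forward orbits and a pair with nearby backward orbits
have a cross-ratio without zeros or poles. Their initial values must then
satisfy a fixed polynomial equation. Section~\ref{sec:orbits} contains a
pigeonhole argument which rules this out when $X$ is infinite. Thus every
solution is periodic, and in Section~\ref{sec:descent} the estimate from the
first step shows that $S$ is rational. The deepest results quoted are
Picard's great theorem and Nevanlinna's second main theorem for three values.

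Several ingredients have earlier sources. Finiteness theorems for equations
polynomial in $f$ are proved in \cite{GL}. The use of Picard's theorem on
cross-ratios to restrict single-valued solutions goes back to Petrovi\'c; see
\cite[Section~7]{DG}. For polynomial equations, the obstruction to the
constancy of the cross-ratio is discussed by Wone~\cite{Wone}. The existence
of nearby forward orbits is Schwartzman's theorem~\cite{Schwartzman}, for
which we reproduce the short proof in \cite{CK}. The device of combining a
forward pair with a backward pair is known in topological dynamics; compare
Artigue~\cite[Theorem~2.1 and Corollary~2.3]{Artigue}. Two routine steps, the
growth bound from three values and the passage from finitely many translates
to a period, also occur in \cite[Proposition~7.5 and Lemma~6.1]{ZMY}. No
result of that paper is assumed here.

\section{A compact space of solutions}
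\label{sec:compact}

\subsection{Normalization}

Fix $R$ not of Riccati type, and choose $w_0\in\C$ such that $R(t,w_0)$ is a
well-defined nonzero element of $\C(t)$. The constant $w_0$ is not a solution,
and the substitution $f\mapsto1/(f-w_0)$ replaces $R$ by
$-w^2R(t,w_0+1/w)$. This function has a double pole at $w=\infty$. It is not
of Riccati type, since the inverse substitution preserves that type. It
suffices to prove both theorems for the new equation. By partial fractions, we
may therefore assume that
\begin{equation}
 F(z,w):=R(e^z,w)=b_2(z)w^2+b_1(z)w+b_0(z)
 +\sum_{j=1}^{n}\sum_{m=1}^{\mu_j}\frac{c_{jm}(z)}{(w-a_j(z))^m},
 \label{eq:fractions}
\end{equation}
where $n\geq1$, the functions $b_0,b_1,b_2,a_j,c_{jm}$ are algebraic in $e^z$,
the $a_j$ are distinct, and $b_2$ and the $c_{j\mu_j}$ are not identically
zero.

Choose a finite set $E\subset\C^*$, and put
\[
 \Sigma=\{z\in\C:e^z\in E\},\qquad \Omega=\C\setminus\Sigma,
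\]
in such a way that at every point of $\Omega$ all branches of these functions
are holomorphic, the values of the $a_j$ are distinct, and $b_2$ and the
$c_{j\mu_j}$ are nonzero. The numbering of the $a_j$ is only local.

Let $X$ be the set of solutions of $f'=F(z,f)$ that are meromorphic in the
domain $\Omega$. Essential singularities at points of $\Sigma$ are allowed.
If $f\in X$, then
\begin{equation}
 f(z)\ne a_j(z)\qquad(z\in\Omega,\ 1\leq j\leq n),
 \label{eq:avoid}
\end{equation}
for otherwise $F(z,f)$ would have a pole at a point where $f$ is holomorphic.
Off the graphs of the $a_j$, the differential equation is holomorphic on
$\Omega\times\PP^1$: near $w=\infty$ it reads $v'=-b_2+O(v)$, with $v=1/w$.
The uniqueness theorem now gives
\begin{equation}
 f(z)\ne g(z)\ \text{ in }\PP^1
 \qquad(z\in\Omega,\ f,g\in X,\ f\ne g).
 \label{eq:disjoint}
\end{equation}

\subsection{Distance from the poles}

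We need a quantitative form of \eqref{eq:avoid}. The weighted maximum used
below is familiar from Landau's proof of Bloch's theorem.

\begin{lemma}
\label{lem:distance}
Let $B\subset\Omega$ be a closed disc with centre $\zeta$ and radius $r$, and
let $a$ be one of the functions $a_j$ on $B$. Suppose that $\eta>0$ and
\[
 |F(z,w)-a'(z)|\geq1\qquad\text{for }z\in B,\quad 0<|w-a(z)|\leq\eta.
\]
Then $|f(\zeta)-a(\zeta)|\geq\min(\eta,r/4)$ for every $f\in X$.
\end{lemma}

\begin{proof}
By \eqref{eq:avoid}, $W=1/(f-a)$ is holomorphic on $B$. Since
$W'=-W^2(F(z,f)-a')$, we have $|W'|\geq|W|^2$ wherever $|W|\geq1/\eta$. Let
$z_1$ maximize $(r-|z-\zeta|)|W(z)|$ on $B$, and put $s=r-|z_1-\zeta|>0$. On
the disc $|z-z_1|\leq s/2$ we have $|W|\leq2|W(z_1)|$, so Cauchy's estimate
gives $|W'(z_1)|\leq4|W(z_1)|/s$. Hence $|W(z_1)|<1/\eta$ or
$s|W(z_1)|\leq4$. In both cases
\[
 r|W(\zeta)|\leq s|W(z_1)|\leq\max(r/\eta,4).\qedhere
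\]
\end{proof}

\begin{corollary}
\label{cor:compact}
The set $X$ is compact for locally uniform convergence of maps
$\Omega\to\PP^1$.
\end{corollary}

\begin{proof}
As $c_{j\mu_j}$ has no zeros, every closed disc in $\Omega$ admits a number
$\eta$ as in Lemma~\ref{lem:distance}, and the same $\eta$ serves for its
subdiscs. The functions $1/(f-a_j)$, $f\in X$, are therefore locally uniformly
bounded. By \eqref{eq:fractions}, so are the spherical derivatives
$|f'|/(1+|f|^2)$, and $X$ is a normal family. A limit of members of $X$ avoids
the graphs of the $a_j$, so it satisfies the equation in the coordinate $w$ or
$1/w$. It is not identically $\infty$, because $b_2\ne0$. Thus it lies in $X$.
\end{proof}

Fix $z_0\in\Omega$. By \eqref{eq:disjoint} and compactness, the map
$f\mapsto f(z_0)$ identifies $X$ homeomorphically with a compact subset of
$\PP^1$. Let $\rho$ be the chordal metric, transferred to $X$ in this way. The
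translation
\[
 (\sigma f)(z)=f(z+2\pi i)
\]
is a homeomorphism of $X$. We measure the distance between forward and
backward orbits by
\begin{equation}
 \rho^+(f,g)=\sup_{k\geq0}\rho(\sigma^kf,\sigma^kg),\qquad
 \rho^-(f,g)=\sup_{k\leq0}\rho(\sigma^kf,\sigma^kg).
 \label{eq:orbit-distance}
\end{equation}

\section{The cross-ratio of four solutions}
\label{sec:cross}

Square brackets denote divided differences in the variable $w$. Thus
$F[w_1,w_2]=(F(z,w_1)-F(z,w_2))/(w_1-w_2)$, and $(f-g)'/(f-g)=F[f,g]$ for
distinct $f,g\in X$. Put
\begin{equation}
\begin{split}
 \Psi(z;w_1,\ldots,w_4)
 &=F[w_1,w_3]-F[w_2,w_3]-F[w_1,w_4]+F[w_2,w_4]\\
 &=(w_1-w_2)(w_3-w_4)\,F[w_1,w_2,w_3,w_4].
\end{split}
\label{eq:psi}
\end{equation}
For distinct $f_1,\ldots,f_4\in X$ we then have
\begin{equation}
 \frac{\chi'}{\chi}=\Psi(z;f_1,\ldots,f_4),\qquad\text{where}\quad
 \chi=\frac{(f_1-f_3)(f_2-f_4)}{(f_2-f_3)(f_1-f_4)}.
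 \label{eq:cross}
\end{equation}
The quadratic part of \eqref{eq:fractions} contributes nothing to a third
divided difference. The divided differences of $(w-a)^{-m}$ are polynomials
in the quantities $1/(w_\ell-a)$. Consequently $\Psi$ is a polynomial in the
$1/(w_\ell-a_j(z))$, with coefficients locally holomorphic in $\Omega$.

\subsection{Absence of zeros and poles}

\begin{proposition}
\label{prop:cross}
There is $\delta>0$ with the following property. If $f_1,\ldots,f_4\in X$ are
distinct and
\[
 \rho^+(f_1,f_2)\leq\delta,\qquad \rho^-(f_3,f_4)\leq\delta,
\]
then $\Psi(z;f_1(z),\ldots,f_4(z))$ is constant.
\end{proposition}

\begin{proof}
Choose $r_0>0$ smaller than the distance between any two points of $\Sigma$.
For $s\in\Sigma$ and arbitrary $f_1,\ldots,f_4\in X$, define
\[
 I_s(f_1,\ldots,f_4)=\frac1{2\pi i}\int_{|z-s|=r_0}
 \Psi(z;f_1(z),\ldots,f_4(z))\dd z.
\]
The polynomial description of $\Psi$ and \eqref{eq:avoid} show that $I_s$ is
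continuous on the compact space $X^4$. It vanishes when $f_1=f_2$ or
$f_3=f_4$. Let $\Sigma_0$ be a set of representatives of $\Sigma$ modulo
$2\pi i\Z$. It is finite, so uniform continuity gives $\delta>0$ such that
$|I_s|<1$ for all $s\in\Sigma_0$ whenever
\[
 \rho(f_1,f_2)\leq\delta\quad\text{or}\quad\rho(f_3,f_4)\leq\delta.
\]

Now take four solutions as in the statement. Their images under $\sigma^k$
satisfy the first of these inequalities if $k\geq0$, and the second if
$k\leq0$. Since $F$ is periodic,
\begin{equation}
 |I_{s+2\pi ik}(f_1,\ldots,f_4)|=|I_s(\sigma^kf_1,\ldots,\sigma^kf_4)|<1
 \qquad(s\in\Sigma_0,\ k\in\Z).
 \label{eq:small}
\end{equation}
By \eqref{eq:disjoint}, the cross-ratio $\chi$ omits $0$, $1$ and $\infty$ in
$\Omega$. By Picard's great theorem it extends meromorphically to $\C$. Its
order at $s\in\Sigma$ is $I_s(f_1,\ldots,f_4)$, by \eqref{eq:cross}, and this
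integer is zero by \eqref{eq:small}. So $\chi$ is entire, has no zeros, and
takes the value $1$ only on $\Sigma$.

If $\chi$ is constant, we are done. Otherwise the second main theorem
\cite[Chapter~2]{Hayman} states that
\[
 T(r,\chi)\leq\overline N(r,0;\chi)+\overline N(r,1;\chi)
 +\overline N(r,\infty;\chi)+O\bigl(\log(rT(r,\chi))\bigr)
\]
as $r\to\infty$ outside a set of finite length, where $\overline N$ ignores
multiplicities. The set $\Sigma$ has $O(r)$ points in $|z|\leq r$. Hence
$T(r,\chi)=O(r)$, first outside the exceptional set and then, by monotonicity,
for all large $r$. A zero-free entire function of order at most one has the
form $e^{\alpha z+\beta}$, and so $\chi'/\chi=\alpha$.
\end{proof}

\subsection{A polynomial relation}

We now differentiate the conclusion of Proposition~\ref{prop:cross}. A pole
of $F$ prevents the resulting identity from being trivial.

\begin{corollary}
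\label{cor:relation}
There is a polynomial $P\in\C[w_1,\ldots,w_4]$ such that
$P(x,x,y,y)\not\equiv0$, while $P(f_1(z_0),\ldots,f_4(z_0))=0$ for all
$f_1,\ldots,f_4\in X$ that are finite at $z_0$ and satisfy
\[
 0<\rho^+(f_1,f_2)\leq\delta,\qquad 0<\rho^-(f_3,f_4)\leq\delta.
\]
\end{corollary}

\begin{proof}
Differentiation along four solutions is given by
$D=\partial_z+\sum_{\ell=1}^4F(z,w_\ell)\partial_{w_\ell}$. Write
$G=F[w_1,w_2,w_3,w_4]$. From \eqref{eq:psi},
\[
 D\Psi=(w_1-w_2)(w_3-w_4)H,\qquad
 H=DG+\bigl(F[w_1,w_2]+F[w_3,w_4]\bigr)G.
\]
For fixed $z$, the function $H$ is a polynomial in the $w_\ell$ and the
$1/(w_\ell-a_j(z))$. When all four variables equal $w$, we have
$F[w,w]=F_w$ and $G=F_{www}/6$, whence
$\sum_\ell\partial_{w_\ell}G=F_{wwww}/6$. Therefore
\[
 6H(z;w,w,w,w)=F_{zwww}+FF_{wwww}+2F_wF_{www}.
\]
Set $z=z_0$, $\mu=\mu_1$, $a=a_1(z_0)$ and $c=c_{1\mu}(z_0)\ne0$. At $w=a$
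the first term on the right has a pole of order at most $\mu+4$. The sum of
the other two has leading term
\[
 \mu(\mu+1)(\mu+2)\bigl((\mu+3)+2\mu\bigr)\,c^2(w-a)^{-2\mu-4}.
\]
Thus $H(z_0;w,w,w,w)\not\equiv0$, and a fortiori
$H(z_0;x,x,y,y)\not\equiv0$.

For a sufficiently large integer $N$, the product
\[
 P=H(z_0;w_1,\ldots,w_4)
 \prod_{\ell=1}^4\prod_{j=1}^n\bigl(w_\ell-a_j(z_0)\bigr)^N
 \prod_{\ell=1}^2\prod_{m=3}^4(w_\ell-w_m)
\]
is a polynomial with $P(x,x,y,y)\not\equiv0$. Let $f_1,\ldots,f_4$ be as in
the statement, so that $f_1(z_0)\ne f_2(z_0)$ and $f_3(z_0)\ne f_4(z_0)$. If
the two pairs share a member, the last product vanishes at their initial
values. Otherwise the four solutions are distinct. Then $D\Psi$ vanishes along
them by Proposition~\ref{prop:cross}, so $H$ vanishes at their initial values.
\end{proof}

\section{Pairs of nearby orbits}
\label{sec:orbits}

In this section $X$ is any infinite compact subset of $\PP^1$ and $\sigma$ is
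any homeomorphism of $X$. As before, $\rho$ is the chordal metric and $\rho^+$
is given by \eqref{eq:orbit-distance}. The proof of the first lemma follows
Coven and Keane~\cite{CK}, who report that Boyle, Geller and Propp had found
its idea earlier.

\begin{lemma}[Schwartzman]
\label{lem:schwartzman}
For every $\varepsilon>0$ there are $x,y\in X$ with
$0<\rho^+(x,y)\leq\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\varepsilon$, and write
$\rho_k(x,y)=\rho(\sigma^kx,\sigma^ky)$. There is $L\geq1$ such that
$\rho_1,\ldots,\rho_L\leq\varepsilon$ implies $\rho_0\leq\varepsilon$.
Otherwise compactness would give a pair with $\rho_0(x,y)\geq\varepsilon$ and
$\rho^+(\sigma x,\sigma y)\leq\varepsilon$, although $\sigma x\ne\sigma y$. By
downward induction, $\rho_{k+1},\ldots,\rho_{k+L}\leq\varepsilon$ implies
$\rho_0,\ldots,\rho_k\leq\varepsilon$.

Partition $X$ into finitely many sets of diameter at most $\varepsilon$, say
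$M$ of them, and take $M^L+1$ distinct points. For each $k\geq0$, two of these
points visit the same sets at the times $k+1,\ldots,k+L$. Some pair does so
for infinitely many $k$. It has $\rho^+\leq\varepsilon$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:diagonal}
Let $\delta>0$ and $p\in\C[x,y]$. If $p(x,y)=0$ for all $x,y\in X\cap\C$ with
$0<\rho^+(x,y)\leq\delta$, then $p(x,x)\equiv0$.
\end{lemma}

\begin{proof}
Suppose not. Then
\[
 Z=\{x\in X:x=\infty\text{ or }p(x,x)=0\}
\]
is finite. By continuity of $\sigma$, there is $\eta\in(0,\delta/2]$ such
that, for $x\in X$ and $c,c'\in Z$,
\begin{equation}
 \rho(x,c)<\eta\ \text{ and }\ \rho(\sigma x,c')<\eta
 \quad\Longrightarrow\quad c'=\sigma c.
 \label{eq:follow}
\end{equation}
Let $U$ be the open $\eta$-neighbourhood of $Z$. The set $X\setminus U$ is a
compact subset of $\C$ on which $p(x,x)\ne0$. Hence there is
$\varepsilon\in(0,\delta]$ such that $y\ne\infty$ and $p(x,y)\ne0$ whenever
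$x\in X\setminus U$ and $\rho(x,y)\leq\varepsilon$. By the hypothesis on $p$,
the set
\[
 Y=\{x\in X:0<\rho^+(x,y)\leq\varepsilon\text{ for some }y\in X\}
\]
lies in $U$. Clearly $\sigma Y\subset Y$. By Lemma~\ref{lem:schwartzman}, $Y$
contains arbitrarily close pairs of distinct points, so it is infinite.

Given $x\in Y$, choose $c_k\in Z$ with $\rho(\sigma^kx,c_k)<\eta$ for each
$k\geq0$. By \eqref{eq:follow}, $c_k=\sigma^kc_0$, and so
$\rho^+(x,c_0)\leq\eta$. Since $Z$ is finite, one point $c_0$ serves for all
$x$ in an infinite set $V\subset Y\cap\C$. Any distinct $x,y\in V$ satisfy
$\rho^+(x,y)\leq2\eta\leq\delta$, and hence $p(x,y)=0$. Thus
$p(x,\cdot)\equiv0$ for each $x\in V$, which gives the contradiction
$p\equiv0$.
\end{proof}

\section{Finiteness and rational descent}
\label{sec:descent}

We return to the solution space $X$, viewed inside $\PP^1$ by evaluation at
$z_0$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
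It is enough to show that $X$ is finite. Suppose that it is infinite, and take
$P$ from Corollary~\ref{cor:relation}. Fix $w_3,w_4\in X\cap\C$ with
$0<\rho^-(w_3,w_4)\leq\delta$. Lemma~\ref{lem:diagonal}, applied to $\sigma$
and the first two variables, gives $P(x,x,w_3,w_4)=0$ for all $x\in\C$. Now
fix $x\in\C$, and apply the lemma to $\sigma^{-1}$ and the last two variables.
We obtain $P(x,x,y,y)\equiv0$, contrary to the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\sigma$ permutes the finite set $X$, so $f(z+2\pi iq)=f(z)$ for some
$q\geq1$. By Puiseux's theorem, we may replace $q$ by a multiple so that all
the algebraic functions in \eqref{eq:fractions} are meromorphic functions of
$u=e^{z/q}$ near $u=0$ and near $u=\infty$. Write $f(z)=S(u)$, with $S$
meromorphic in $\C^*$. We must show that $S$ is meromorphic at $0$ and
$\infty$.

Work near $u=0$, and put $a=a_1$, $\mu=\mu_1$ and $c=c_{1\mu}$. The functions
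in \eqref{eq:fractions}, the derivative $a'=(u/q)\,\mathrm da/\mathrm du$, and
the reciprocals of $c$ and of $a-a_j$ for $j\ne1$ have at most poles at $u=0$.
Hence there is an integer $K\geq1$ such that, for all small $u\ne0$, we have
$|c|\geq|u|^K$ and
\[
 (w-a)^\mu\bigl(F(z,w)-a'\bigr)=c+O\bigl(|u|^{-K}|w-a|\bigr)
 \qquad\text{uniformly for }0<|w-a|\leq|u|^K.
\]
If $u$ is small and $0<|w-a|\leq|u|^{3K}$, the right side has modulus at least
$|u|^K/2$, and so $|F(z,w)-a'|\geq1$.

On a disc of radius one in the $z$-plane, $|u|$ differs from its value at the
centre by a factor of at most $e$. When that value is small, the disc lies in
$\Omega$. Lemma~\ref{lem:distance} with $r=1$ therefore gives
\[
 |S(u)-a|\geq(|u|/e)^{3K}\qquad\text{for all small }u\ne0.
\]
Thus $1/(S-a)$ has at most a pole at $0$, and $S$ is meromorphic there. The
same argument in the coordinate $1/u$ applies at $\infty$. Being meromorphic
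on $\PP^1$, the function $S$ is rational. The last assertion of the theorem
follows because $e^{z/q}$ is algebraic over $\C(e^z)$.
\end{proof}

\section{Examples and sharpness}
\label{sec:examples}

\subsection{The size of the solution set}

For $q\geq2$, consider the equation $f'=-q^{-1}e^zf^{q+1}$ from
\cite[Section~9]{ZMY}. A nonzero meromorphic solution satisfies
$f^{-q}=e^z+C$. If $C\ne0$, the right side has simple zeros and is not a $q$th
power. The meromorphic solutions are therefore $0$ and the $q$ functions
$\omega e^{-z/q}$ with $\omega^q=1$, which $\sigma$ permutes cyclically. So
neither the denominator in Theorem~\ref{thm:main} nor the number of solutions
in Theorem~\ref{thm:finite} has a bound independent of $R$.

\subsection{Equations of Riccati type}

Both theorems fail for $f'=e^zf$, whose solutions are $Ce^{e^z}$. The
hypothesis on $R$ entered our proof as the existence of a pole $a_1$ in
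\eqref{eq:fractions}. That pole supplies the nonzero polynomial of
Corollary~\ref{cor:relation}, and it supplies the function $1/(S-a)$ in the
final step. For an equation of Riccati type, $\Psi$ vanishes identically, and
\eqref{eq:cross} reduces to the classical constancy of the cross-ratio.

\end{document}
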